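\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\CR}{cr}
\DeclareMathOperator{\CRA}{acr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\mc}{maxcut}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Short proofs that crossing number and 1-planarity\\ are hard for near-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabello and Mohar proved that the crossing number is NP-hard to compute for graphs that consist of a planar graph and one more edge. We give a short proof by reduction from \textsc{Max-Cut}. Draw a graph $H$ with chords of a circle, turn the crossings into vertices, attach two copies of the result to one uncrossable cycle, and join the copies by an edge. The crossing number of this near-planar graph is an explicit number minus the maximum cut of $H$. The proof uses a count of alternating chords and the Jordan curve theorem. We also give short proofs of their hardness theorems for anchored graphs and for 1-planarity of near-planar graphs of bounded degree.
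\end{abstract}

\section{Introduction}

In a \DEF{drawing} of a graph, the vertices are distinct points of the plane and the edges are simple polygonal arcs with no vertex in their interiors. As usual, we assume that the interiors of edges meet in finitely many points, the \DEF{crossings}, and that at each of them exactly two edges cross transversally. The least number of crossings in a drawing of $G$ is the \DEF{crossing number} $\CR(G)$. A \DEF{1-drawing} has at most one crossing on each edge, and graphs that admit one are \DEF{1-planar}. We call $G+xy$ \DEF{near-planar} when $G$ is planar.

The main theorem of Cabello and Mohar~\cite{CM} says that the crossing number of near-planar graphs is NP-hard to compute. They reduce from \textsc{SAT}, using two different grids with several orders of magnitude of edge weights. They determine where every path of one grid can lie in the other, and then pass to near-planar graphs by rescaling the weights and rounding.

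We prove the theorem using two identical, unweighted copies of a planarized instance of \textsc{Max-Cut}. There are no clause gadgets, and we never have to determine how the copies are drawn: the lower bound only counts pairs of paths whose ends alternate on the boundary of a disk. The whole proof is in Sections~\ref{sec:copies} and~\ref{sec:near}.

The rest of the paper reproves the other three theorems of~\cite{CM}, on anchored crossing number (Section~\ref{sec:ext}) and on 1-planarity of anchored and near-planar graphs (Section~\ref{sec:one}). We do not revisit their corollaries on 3-connected graphs, cubic graphs and rotation systems.

\paragraph*{Related work.}
Hlin\v{e}n\'y and Salazar~\cite{HS} showed that the crossing number of near-planar graphs stays hard when only 16 vertices have degree above 3, and Hlin\v{e}n\'y~\cite{Hli} lowered 16 to 3. Both proofs start from the hard instances of~\cite{CM}. We know of no earlier proof of the main theorem that avoids those instances.

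Some of our tools are borrowed. Anchored graphs come from~\cite{CM}. So does the use of one extra edge to force two planar graphs onto the same side of a heavy cycle, which goes back to Mohar~\cite{M}. Garey and Johnson~\cite{GJ83} already made edges uncrossable by multiplying them. Cabello~\cite{Cab} reduced a different cut problem, multiway cut, to the crossing number of general graphs. Cuts have also been encoded by two-way choices of order in hardness proofs for tanglegrams~\cite{BBB,FKP}. The new step here is to draw the instance twice, with corresponding vertices side by side. Exchanging two such vertices changes how the copies cross each other but not how either copy crosses itself, so each copy can be planarized in advance.

For 1-planarity, Grigoriev and Bodlaender~\cite{GB} gave a reduction from \textsc{3-Partition}. Gima, Kobayashi and Okada~\cite{GKO} obtained a short proof for near-planar graphs along similar lines, with vertices of unbounded degree. We also start from a number problem, but we keep the degree and the crossing number bounded, as~\cite{CM} does. Our construction is in the spirit of hardness proofs for length-bounded disjoint paths; see~\cite{HP} for a planar version of that problem. Lemma~\ref{le:hard-edge} adapts the treatment of thick edges in~\cite[Lemma~3.1]{CM} and is proved in full.

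\paragraph*{Strands and weights.}
We often replace an edge $uv$ by several internally disjoint $u$--$v$ paths, called its \DEF{strands}. Weights occur only in Section~\ref{sec:ext}, where a crossing of edges of weights $w$ and $w'$ costs $ww'$. It is standard that replacing each edge of weight $w$ by $w$ strands of length 2 preserves the optimum. In one direction, draw the strands close to the edge. In the other, keep an independent, uniformly random strand of each edge and cut off any loops; the expected cost is at most the number of crossings.

\paragraph*{Anchored graphs.}
An \DEF{anchored graph} $(G,\pi)$ is a graph with a cyclic order $\pi$ on some of its vertices, the \DEF{anchors}. An \DEF{anchored drawing} lies in a closed disk and meets the boundary exactly in the anchors, in the order $\pi$. We write $\CRA(G,\pi)$ for the least number of crossings in such a drawing, and call the graph \DEF{anchored planar} if this number is 0. We will use the following consequence of the Jordan curve theorem.
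\begin{itemize}
\item[(J)] Two curves in a closed disk have a common point if their ends are four distinct boundary points that alternate along the boundary.
\end{itemize}

\section{Crossing number}

Section~\ref{sec:copies} computes the anchored crossing number of two copies of a planarized graph. Section~\ref{sec:near} deduces the main theorem, and Section~\ref{sec:ext} gives two further consequences.

\subsection{Crossing number of two anchored copies}
\label{sec:copies}

For a graph $H$ and a set $S\subseteq V(H)$, let $\cut(S)$ count the edges with exactly one end in $S$, and let $\mc(H)=\max_S\cut(S)$. The following problem is NP-complete~\cite{GJS}.
\begin{quote}
\textsc{Max-Cut}.\\
\emph{Input:} A simple graph $H$ and an integer $k$.\\
\emph{Output:} Is $\mc(H)\ge k$?
\end{quote}
An edge added between two components raises $\mc(H)$ by exactly one. We may therefore assume that $H$ is connected, with vertex set $\{1,\dots,n\}$ and $n\ge3$. Let $m$ be its number of edges and $d_i$ the degree of vertex $i$.

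\paragraph{Overview.}
Each vertex $i$ gets a red copy $r_i$ and a blue copy $b_i$, next to each other on a circle. Their order says on which side of the cut $i$ lies. The red and blue copies of an edge cross exactly when that edge is not cut; see Figure~\ref{fig:twins}. The number of all other red-blue crossings does not depend on the cut.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,dot/.style={circle,fill,inner sep=1.3pt}]
\foreach \x/\s in {0/1,7.5/-1}{
\begin{scope}[xshift=\x cm]
\draw[very thick] (0,0) ellipse (2.6 and 1.6);
\draw[very thick] (-1.5,-.45)--(-2.6,0)--(-1.5,.45) (1.5,-.45)--(2.6,0)--(1.5,.45);
\draw[red,thick] (-1.5,-.45) node[dot]{} -- (1.5,.45*\s) node[dot]{};
\draw[blue,thick] (-1.5,.45) node[dot]{} -- (1.5,-.45*\s) node[dot]{};
\node[dot,label=left:$a_i$] at (-2.6,0) {};
\node[dot,label=right:$a_j$] at (2.6,0) {};
\node at (-1.45,-.82) {$r_i$}; \node at (-1.45,.82) {$b_i$};
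\node at (1.45,.82*\s) {$r_j$}; \node at (1.45,-.82*\s) {$b_j$};
\end{scope}}
\end{tikzpicture}
\caption{The two copies of an edge $ij$ that is not cut (left) or cut (right). The thick edges are added in Section~\ref{sec:near}.}
\label{fig:twins}
\end{figure}

\paragraph{Formal proof.}
The red graph $R$ and the blue graph $B$ are obtained in three steps.
\begin{itemize}
\item[(i)] Choose points $p_1,\dots,p_n$ clockwise on the unit circle so that no three of their chords have a common interior point. Draw each edge $ij$ of $H$ as the chord $p_ip_j$. Let $c$ be the number of crossings.
\item[(ii)] Put a new vertex at every crossing. This gives a connected plane graph $P$. Each edge $e$ of $H$ has become a path $P_e$, and these paths partition $E(P)$.
\item[(iii)] Let $R$ and $B$ be disjoint copies of $P$. Denote the copies of $p_i$ by $r_i$ and $b_i$, and those of $P_e$ by $R_e$ and $B_e$.
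\end{itemize}
To do step (i) in polynomial time, pick points one at a time from $\bigl(\frac{1-t^2}{1+t^2},\frac{-2t}{1+t^2}\bigr)$, $t=1,2,\dots$, skipping those on a line through an earlier point and a crossing of two earlier chords. There are $O(n^5)$ such lines, and each excludes at most two values of $t$.

For $S\subseteq V(H)$, let $\pi_S$ be the cyclic order that lists the pairs $\{r_1,b_1\},\dots,\{r_n,b_n\}$ one after another, with $r_i$ before $b_i$ if and only if $i\in S$. Call $(e,f)\in E(H)\times E(H)$ \DEF{alternating} if the ends of $R_e$ alternate with the ends of $B_f$ in $\pi_S$. Put
\[
K=2c+\sum_{i=1}^n\binom{d_i}{2}+m .
\]

\begin{lemma}
\label{le:count}
For every $S$, the number of alternating pairs is $K-\cut(S)$.
\end{lemma}
\begin{proof}
If $e$ and $f$ have no common end, then $(e,f)$ is alternating exactly when their chords cross in step (i). This gives $2c$ ordered pairs.

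Let $e=ij$ and $f=ik$, where $i,j,k$ are distinct and named in clockwise order. If $i\in S$, the four ends for $(e,f)$ come in the order $r_i,b_i,r_j,b_k$, and those for $(f,e)$ in the order $r_i,b_i,b_j,r_k$. If $i\notin S$, the first two entries of both lists are exchanged. In either case exactly one of $(e,f)$ and $(f,e)$ is alternating. This gives $\sum_i\binom{d_i}2$ pairs.

Finally, for $e=ij$, the pair $(e,e)$ is alternating exactly when both or neither of $i,j$ lie in $S$. This gives $m-\cut(S)$ pairs.
\end{proof}

\begin{lemma}
\label{le:acr}
For every $S$ we have $\CRA(R\cup B,\pi_S)=K-\cut(S)$. The value is attained by straight-line drawings in the unit disk with $r_i$ and $b_i$ arbitrarily close to $p_i$.
\end{lemma}
\begin{proof}
Place $r_i$ and $b_i$ on the circle near $p_i$, in the order $\pi_S$ and with no three chords concurrent inside the disk. Draw the chords $r_ir_j$ and $b_ib_j$ for all $ij\in E(H)$. Step (i) has no triple points, so a small displacement of the $p_i$ preserves the order of the crossings along each chord. Hence the red chords, with vertices at their mutual crossings, form a crossing-free drawing of $R$, and the blue chords form one of $B$. What remains is one red-blue crossing for each alternating pair.

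Conversely, take any anchored drawing and an alternating pair $(e,f)$. By (J), the paths $R_e$ and $B_f$ meet, and since they share no vertex, they meet in a crossing. The two edges of this crossing determine $e$ and $f$. So there are at least as many crossings as alternating pairs, and Lemma~\ref{le:count} finishes the proof.
\end{proof}

\subsection{Crossing number of near-planar graphs}
\label{sec:near}

It remains to let the drawing choose $S$. To this end we hang $r_i$ and $b_i$ from the same vertex of a cycle.

\begin{theorem}[{\cite[Theorem~2.6]{CM}}]
\label{thm:main}
It is NP-hard to compute $\CR(G+xy)$, given a simple planar graph $G$ and two of its vertices $x,y$.
\end{theorem}
\begin{proof}
Add to $R\cup B$ a new cycle $C=a_1a_2\dots a_n$ and the \DEF{legs} $a_ir_i$ and $a_ib_i$ for all $i$. Replace each of these $3n$ edges by $2m^2+1$ strands of length 2. The resulting graph $G$ is simple. It is also planar: $R$ with its legs embeds in a disk bounded by $C$, so does $B$ with its legs, and the two disks glue to a sphere. Since $G$ and $K$ can be computed in polynomial time, it suffices to prove
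\begin{equation}
\label{eq:main}
\CR(G+r_1b_1)=K-\mc(H).
\end{equation}

For the upper bound, take the drawing of Lemma~\ref{le:acr} for a maximum cut $S$. Draw $C$ as the polygon $p_1\dots p_n$ enlarged by a factor 2 about an interior point, and draw the legs and $r_1b_1$ as segments. When $r_i$ and $b_i$ are close enough to $p_i$, the polygon $C$ surrounds all chords, and the legs run outside the unit disk without crossing. The chord $r_1b_1$ joins consecutive points of the circle. So no new edge is crossed, and we can replace the legs and the edges of $C$ by their strands without adding crossings.

For the lower bound, take an optimal drawing of $G+r_1b_1$ and view it on the sphere. It has at most $K-\mc(H)$ crossings, which is at most $m^2$ by Lemma~\ref{le:count}. Thus at most $2m^2$ edges are crossed, and every leg and every edge of $C$ has a strand without crossings. Keep one such strand for each of them and delete the others. Now $C$ is an uncrossed simple closed curve. The graph $(R\cup B)+r_1b_1$ is connected and disjoint from $C$, so it lies in one of the two disks bounded by $C$, and so do the legs.

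Delete $r_1b_1$ and cut this disk open along the legs. The legs are uncrossed arcs from the boundary to distinct interior points, and they meet only on the boundary. The result is therefore again a disk, and it contains the drawing of $R\cup B$. In place of $a_i$, its boundary runs around the two legs at $a_i$, one after the other. So the boundary visits the vertices $r_i,b_i$ in the order $\pi_S$ for some $S$. By Lemma~\ref{le:acr}, there are at least $K-\cut(S)\ge K-\mc(H)$ crossings.
\end{proof}

\subsection{Extensions}
\label{sec:ext}

The optimal drawing constructed for~\eqref{eq:main} can use straight segments throughout, with the middle vertex of each strand near the midpoint of the replaced edge. Hence~\eqref{eq:main} also holds for the \DEF{rectilinear crossing number}, where only straight-line drawings are allowed.

\begin{corollary}
The rectilinear crossing number of near-planar graphs is NP-hard to compute.
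\end{corollary}

Cabello and Mohar derive Theorem~\ref{thm:main} from the next statement. We did not need it, but it follows from the same count once the shared vertex $a_i$ is replaced by separate red and blue anchors.

\begin{theorem}[{\cite[Theorem~2.1]{CM}}]
The anchored crossing number is NP-hard to compute, even for a graph given as a vertex-disjoint union of two anchored planar graphs.
\end{theorem}
\begin{proof}
Let $w=(m+1)^2$. Start with $R\cup B$, with unit weights and no anchors. For $i=1,\dots,n$ in turn, append five new anchors $s_i,t_i,u_i,t_i',s_i'$ to the cyclic order $\pi$. Add a red \DEF{arch} $t_ir_it_i'$ with edges of weight $w$, a blue \DEF{stem} $u_ib_i$ of weight $d_i$, and a blue path $s_ib_is_i'$ with edges of weight 1. The red and blue parts of the resulting graph $G^*$ are vertex-disjoint and anchored planar. They remain so when the weights, which are polynomial, are replaced by strands. We claim that
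\[
\CRA(G^*,\pi)=2mw+2m+K-\mc(H).
\]

Take the drawing of Lemma~\ref{le:acr} for a maximum cut, and put the new anchors on a larger circle. Suppose that $r_i$ precedes $b_i$; the other case is a mirror image. Draw the arch, the stem and $b_is_i'$ between the two circles, with a single crossing, between the stem and $r_it_i'$. Route $b_is_i$ closely around the inner side of $r_i$, across the $d_i$ edges of $R$ at $r_i$. The added cost is $\sum_i(wd_i+d_i)=2mw+2m$. This proves the upper bound.

An optimal drawing therefore costs at most $2mw+2m+m^2<(2m+1)w$. Fix $i$, and consider the $d_i+2$ blue paths that start with the stem $u_ib_i$ and continue to $s_i$, to $s_i'$, or along some $B_{ij}$ to $u_j$. They share no edge except this stem, and by (J) each crosses the $i$th arch. So either the stem crosses that arch, at cost $wd_i$, or other blue edges cross it, at cost at least $w(d_i+2)$. Now $\sum_iwd_i=2mw$, and every further crossing on an arch costs at least $w$. Hence the $i$th arch has exactly one crossing, at a point $z_i$ of the $i$th stem.

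The arches are thus disjoint simple arcs. For each $i$, remove the part of the disk that the $i$th arch cuts off around $u_i$. This leaves a disk $\Omega$ whose boundary contains the points $r_i,z_i$ in some order $\pi_S$, with $z_i$ in the role of $b_i$. Extend each $B_{ij}$ along two stems to a curve $B'_{ij}$ from $z_i$ to $z_j$. Each of $R_{ij}$ and $B'_{ij}$ meets the arches only at its ends, which lie on different arches, so it lies in $\Omega$. By Lemma~\ref{le:count} and (J), at least $K-\cut(S)$ pairs $(R_e,B'_f)$ cross. A crossing on $B$ serves one pair, while a crossing on the $i$th stem serves at most $d_i$ pairs and costs $d_i$. So these crossings cost at least $K-\mc(H)$.

Finally, the paths $s_ib_is_i'$ avoid the arches and so lie in $\Omega$. By (J), each $R_{ij}$ crosses both $s_ib_is_i'$ and $s_jb_js_j'$. This costs another $2m$, and the claim follows.
\end{proof}

\section{1-planarity}
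\label{sec:one}

This section is independent of the previous one and uses its own notation. We reduce from the following problem, which is NP-complete even when the numbers are written in unary~\cite[problem SP16]{GJ79}.
\begin{quote}
\textsc{Numerical 3-Dimensional Matching}.\\
\emph{Input:} Positive integers $L$ and $q_{ij}$, for $1\le i\le3$ and $1\le j\le n$, with $\sum q_{ij}=nL$.\\
\emph{Output:} Can the entries be split into $n$ triples of sum $L$, each with one entry from each row $i$?
\end{quote}
Since the total is $nL$, it is enough to find triples of sum at most $L$. In our construction, each entry is a corridor with room for one path, and passing through it takes a number of crossings proportional to the entry. Each triple is a path that must pass through three corridors and whose length limits its number of crossings.

\subsection{Construction and basics}

We first describe a simple graph $Z$, with \DEF{hard} and \DEF{soft} edges, by a picture; see Figure~\ref{fig:Z}.
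\begin{itemize}
\item[(i)] A hard cycle $C=c_1c_2c_3c_4$ bounds a square, clockwise from the top left corner. Four disjoint hard paths $Q_1,Q_2,Q_3,Q_4$ lie on the top, right, bottom and left sides of a smaller concentric square. A hard edge joins $c_k$ to the nearer end of $Q_k$.
\item[(ii)] Three horizontal \DEF{layers} reach from $Q_4$ to $Q_2$, with gaps above, between and below them. Each layer is divided into $n$ \DEF{corridors} by $n-1$ vertical hard paths. These paths and the $Q_k$ are the \DEF{walls}. The two walls of corridor $j$ in layer $i$ are joined by $4nq_{ij}$ horizontal soft edges, its \DEF{rungs}.
\item[(iii)] The walls $Q_1$ and $Q_3$ are joined, in left-to-right order, by $n$ disjoint \DEF{strings}. Each string is a path of $\ell=4n(L+1)-1$ soft edges with new inner vertices.
\end{itemize}
The vertices of the walls are the ends of the rungs and strings, and all these ends are distinct. Thus $Z$ has maximum degree 3. Let $R$ consist of $Q_1$, $Q_3$ and the strings, and let $B$ consist of the other walls and the rungs. Both are connected. Each of them, with its two edges to $C$, can be drawn in the square without crossings.

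\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.58]
\draw[very thick] (0,0) rectangle (10,9);
\node[left] at (0,9) {$c_1$}; \node[right] at (10,9) {$c_2$};
\node[right] at (10,0) {$c_3$}; \node[left] at (0,0) {$c_4$};
\draw[very thick,red] (0,9)--(2.3,8)--(7.7,8) (10,0)--(7.7,1)--(2.3,1);
\draw[very thick,blue] (10,9)--(9,7)--(9,2) (0,0)--(1,2)--(1,7);
\foreach \y in {2,4,6}{
 \draw[very thick,blue] (3.7,\y)--(3.7,\y+1) (6.3,\y)--(6.3,\y+1);
 \foreach \h in {0,0.5,1}{\draw[blue] (1,\y+\h)--(3.7,\y+\h) (6.3,\y+\h)--(9,\y+\h);}
 \foreach \h in {0.25,0.75}{\draw[blue] (3.7,\y+\h)--(6.3,\y+\h);}}
\draw[red] (2.3,8)--(2.3,5.8)--(5,5.2)--(5,1.8)--(2.3,1);
\draw[red] (5,8)--(5,5.8)--(2.3,5.2)--(2.3,1.8)--(5,1);
\draw[red] (7.7,8)--(7.7,1);
\node at (5,8.45) {\small$Q_1$}; \node at (9.5,4.5) {\small$Q_2$};
\node at (5,.5) {\small$Q_3$}; \node at (.5,4.5) {\small$Q_4$};
\node at (2.4,8.4) {\small$x$}; \node at (8.7,7.4) {\small$y$};
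\end{tikzpicture}
\caption{A drawing of $Z$ for $n=3$, with $R$ red and $B$ blue. Hard edges are thick. Only a few rungs are shown.}
\label{fig:Z}
\end{figure}

Let $G$ arise from $Z$ by replacing each hard edge by 11 strands of length 2, and each soft edge by 5 strands of length 5. We use two variants of $G$, both constructible in polynomial time. The anchored graph $G^\circ$ is $G$ without the strands of $C$, with anchors $c_1,c_2,c_3,c_4$. The graph $G^+$ is $G$ together with a \DEF{link}: a new path of 10 edges from $x$ to $y$, where $x$ is the neighbor of $c_1$ on $Q_1$ and $y$ is the neighbor of $c_2$ on $Q_2$ in $Z$.

\begin{lemma}
\label{le:conn}
For every hard edge $uv$, the graph $Z-u-v$ is connected.
\end{lemma}
\begin{proof}
If $uv$ lies on $C$, then the two remaining vertices of $C$ are adjacent, one is attached to $R$, and the other to $B$. Otherwise $u$ and $v$ lie in a set $X$ formed by the vertices of one wall, together with $c_k$ if that wall is $Q_k$. In $Z-X$, each remaining wall inside a layer reaches $Q_2$ or $Q_4$ along its layer, each string reaches $Q_1$ or $Q_3$, and each remaining $Q_k$ is attached to what is left of $C$. So $Z-X$ is connected. Every vertex of $X$ has a neighbor outside $X$, and the lemma follows.
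\end{proof}

Call a 1-drawing \DEF{tidy} if, for each hard edge, its 11 strands cross neither themselves nor one another.

\begin{lemma}
\label{le:hard-edge}
\begin{itemize}
\item[\textup{(a)}] A 1-drawing of $G^+$ with the fewest crossings is tidy. So is an anchored 1-drawing of $G^\circ$ with the fewest crossings.
\item[\textup{(b)}] In a tidy 1-drawing of $G$, every hard edge $uv$ has an uncrossed \DEF{central} strand with the following property: a curve that starts at a vertex of $Z-u-v$ and avoids $u$ and $v$ must meet five other strands of $uv$ before it reaches the central one.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Regard the strands of a hard edge $uv$ as curves from $u$ to $v$. If one crosses itself, cut off the loop. If two cross at a point $p$, then each passes through at most one more crossing. Exchange their parts after $p$, pull them apart at $p$, and cut off any loop. In both cases each new curve has at most two crossings, so its middle vertex can be placed to give a 1-drawing. This drawing has fewer crossings, and it is anchored if the original was.

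(b) The strands of $uv$ divide the sphere into 11 regions, each bounded by four edges. At most four crossings lie on the boundary of a region. Adjacent vertices of $Z-u-v$ are joined by at least five strands, so they lie in the same region. By Lemma~\ref{le:conn}, one region contains all vertices of $Z-u-v$. Number the strands of $uv$ cyclically so that this region lies between strands 11 and 1, and call strand 6 central. A curve as in the statement must meet strands $1,\dots,5$ or strands $11,\dots,7$ before it reaches strand 6. Every strand of another edge of $Z$ has an end in $Z-u-v$ and at most five crossings, so it cannot cross strand 6.
\end{proof}

\subsection{1-planarity of anchored graphs}

\begin{theorem}[{\cite[Theorem~3.6]{CM}}]
\label{thm:one-anch}
It is NP-hard to decide whether an anchored graph has an anchored 1-drawing, even if it is given as a vertex-disjoint union of two anchored planar graphs.
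\end{theorem}

The graph $G^\circ$ is such a union, so the theorem follows from the next two lemmas.

\begin{lemma}
\label{le:easy}
If the instance has a solution, then $G^\circ$ has an anchored 1-drawing and $G^+$ is 1-planar.
\end{lemma}
\begin{proof}
Draw the hard edges and the rungs of $Z$ as in its definition. Assign a triple to each string, and route the string down through the three corresponding corridors. In each of the four gaps, let any two strings cross at most once. No hard edge is crossed, each rung is crossed once, and each string is crossed at most $4nL+4(n-1)\le\ell$ times. So the inner vertices of the strings can be placed to give a 1-drawing of $Z$.

Now draw the strands of each edge close to it. A crossing of two soft edges puts five crossings on each of their strands, and we place the four inner vertices of the strand between these crossings. This gives a 1-drawing of $G$ that contains an anchored 1-drawing of $G^\circ$. The link can follow the uncrossed path $xc_1c_2y$ on the inside of $C$, without crossings.
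\end{proof}

\begin{lemma}
\label{le:hard}
If $G^\circ$ has an anchored 1-drawing, then the instance has a solution.
\end{lemma}
\begin{proof}
Take such a drawing with the fewest crossings, and add the strands of $C$ outside the disk without crossings. By Lemma~\ref{le:hard-edge}, we can represent every hard edge by an uncrossed strand. A \DEF{thread} is a path obtained from a string by choosing one strand for each of its edges. It \DEF{traverses} a corridor if it crosses every strand of every rung of that corridor.

Fix a layer. Every thread traverses one of its corridors. Otherwise, choose in each corridor a rung strand that the thread misses. These strands and the hard edges outside $C$ contain a curve from $c_4$ to $c_2$. The thread extends along hard edges outside $C$ to a curve from $c_1$ to $c_3$. The two curves are disjoint, contrary to (J).

Split each string into five edge-disjoint threads in any way. There are $5n$ of these threads, and the layer has $n$ corridors. A rung strand has only five edges, so at most five of the threads traverse any one corridor. Hence each corridor is traversed by exactly five of them, each of them traverses exactly one corridor, and the rung strands have no other crossings. Since every thread occurs in some splitting, we conclude:
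\begin{itemize}
\item[$(*)$] A thread that crosses a rung strand of a corridor traverses that corridor.
\end{itemize}

Let $T$ and $T'$ be threads of the same string, and let $T$ traverse a corridor $A$. Take a strand of $T$ that crosses a rung strand of $A$, and substitute it for the corresponding strand of $T'$. By $(*)$, the resulting thread crosses all rung strands of $A$, of which there are more than five. The substituted strand crosses at most five of them. So $T'$ crosses one too, and by $(*)$ it traverses $A$.

Thus in each layer the strings are matched bijectively with the corridors, and this splits the entries into triples. If a string receives the entries $q,q',q''$, then each of its threads has at least $20n(q+q'+q'')$ crossings. A thread has $5\ell<20n(L+1)$ edges, so $q+q'+q''\le L$.
\end{proof}

\subsection{1-planarity of near-planar graphs}

\begin{theorem}[{\cite[Theorem~3.9]{CM}}]
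Testing 1-planarity is NP-complete for near-planar graphs. This holds even for those of bounded degree and bounded crossing number that have a drawing with two crossings on one edge and at most one on every other edge.
\end{theorem}
\begin{proof}
For membership in NP, guess disjoint pairs of crossing edges, replace each crossing by a vertex, and test planarity.

The graph $G^+$ has maximum degree 33. Drawing $B$ inside $C$ and $R$ outside gives a crossing-free drawing of $G$, so $G^+$ becomes planar when one edge of the link is deleted. In this drawing, $x$ and $y$ lie on the two faces next to the strands of $c_1c_2$. We can therefore add the link so that it crosses these 11 strands and nothing else, with two crossings on one of its 10 edges and one on each of the others. So $\CR(G^+)\le11$, and $G^+$ has all the stated properties.

If the instance has a solution, then $G^+$ is 1-planar by Lemma~\ref{le:easy}. Conversely, take a 1-drawing of $G^+$ with the fewest crossings and view it on the sphere. By Lemma~\ref{le:hard-edge}, the central strands of the edges of $C$ form a simple closed curve that no edge of $G$ crosses. The link does not cross it either: both $x$ and $y$ are vertices of $Z-V(C)$, so by Lemma~\ref{le:hard-edge}(b) the link would need $5+1+5>10$ crossings. Since $R$ and $B$ are connected and the link joins them, all of $G^\circ$ lies on one side of this curve. This gives an anchored 1-drawing of $G^\circ$, and Lemma~\ref{le:hard} yields a solution.
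\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BBB} K.~Buchin, M.~Buchin, J.~Byrka, M.~N\"ollenburg, Y.~Okamoto, R.~I. Silveira, and A.~Wolff. Drawing (complete) binary tanglegrams: hardness, approximation, fixed-parameter tractability. \emph{Algorithmica}, 62:309--332, 2012.

\bibitem{Cab} S.~Cabello. Hardness of approximation for crossing number. \emph{Discrete Comput. Geom.}, 49:348--358, 2013.

\bibitem{CM} S.~Cabello and B.~Mohar. Adding one edge to planar graphs makes crossing number and 1-planarity hard. \emph{SIAM J. Comput.}, 42:1803--1829, 2013. Statement numbers refer to arXiv:1203.5944.

\bibitem{FKP} H.~Fernau, M.~Kaufmann, and M.~Poths. Comparing trees via crossing minimization. \emph{J. Comput. System Sci.}, 76:593--608, 2010.

\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GJ83} M.~R. Garey and D.~S. Johnson. Crossing number is NP-complete. \emph{SIAM J. Algebraic Discrete Methods}, 4:312--316, 1983.

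\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.}, 1:237--267, 1976.

\bibitem{GKO} T.~Gima, Y.~Kobayashi, and Y.~Okada. Structural parameterizations of $k$-planarity. In \emph{Proc. GD 2025}. arXiv:2506.10717.

\bibitem{GB} A.~Grigoriev and H.~L. Bodlaender. Algorithms for graphs embeddable with few crossings per edge. \emph{Algorithmica}, 49:1--11, 2007.

\bibitem{Hli} P.~Hlin\v{e}n\'y. Complexity of anchored crossing number and crossing number of almost planar graphs. In \emph{Proc. MFCS 2025}, LIPIcs 345, article 59. arXiv:2306.03490.

\bibitem{HS} P.~Hlin\v{e}n\'y and G.~Salazar. On hardness of the joint crossing number. In \emph{Proc. ISAAC 2015}. arXiv:1509.01787.

\bibitem{HP} H.~van der Holst and J.~C. de Pina. Length-bounded disjoint paths in planar graphs. \emph{Discrete Appl. Math.}, 120:251--261, 2002.

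\bibitem{M} B.~Mohar. On the crossing number of almost planar graphs. \emph{Informatica}, 30:301--303, 2006.

\end{thebibliography}
\end{document}
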